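\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\term}{\mathrm{term}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Instantons on multi-Taub-NUT Spaces:\\
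A Short Proof of Completeness and Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherkis, Larra\'in-Hubach, and Stern showed that the Up and Down transforms
identify instantons on a multi-Taub-NUT space with bow solutions, and that this
identification is an isometry. We give a shorter proof. The boundary conditions
of the bow solution come from a positivity property of the scalar Green's
function and a dimension count. No asymptotic expansion of harmonic spinors is
needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The construction of Atiyah, Drinfeld, Hitchin, and Manin \cite{ADHM} describes
instantons on $\R^4$ by matrices, and Nahm's version \cite{Nahm} describes
monopoles by an ordinary differential equation. Kronheimer and Nakajima
\cite{KN} treated ALE spaces using quivers. For the multi-Taub-NUT space,
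Cherkis \cite{Ch} replaced the quiver by a bow. In each setting one wants to
know that the construction produces every solution exactly once and preserves
the hyperk\"ahler metrics. Such results are found in \cite{CG} for $\R^4$, in
\cite{Hi,Nak} for monopoles, in \cite{KN} for ALE spaces, and in \cite{BvB,DK}
for tori. Holomorphic methods give the correspondence for calorons
\cite{ChH} and have been applied to bows in \cite{CH}.

For bows, the theorem is due to Cherkis, Larra\'in-Hubach, and Stern
\cite{Third}, building on \cite{First,Second}. We reprove it here. For
instantons with generic asymptotic holonomy, the Up and Down transforms are
mutually inverse (Thms.~\ref{complete} and \ref{unique}), and they are
hyperk\"ahler isometries (Thm.~\ref{isom}). The argument covers reducible
instantons, verifies the pole conditions where the rank of the bow bundle jumps,
and determines the scale factor between the two metrics to be $4\pi^2$.

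The difficulty lies at the points $\lambda$ of the bow where the Dirac operator
is not Fredholm. In \cite{Third} these are handled by sharp weighted estimates
and an expansion of the harmonic spinors in the bow coordinate $s$. We use two
softer facts. First, the scalar Green's function $G_s$ is superharmonic in $s$
and three auxiliary variables. Its kink at $\lambda$ is therefore a positive
kernel, and factoring this kernel produces the fundamental data together with
their matching conditions. Second, we allow poles of any type and fundamental
data of any rank. Each of the $n$ points $\lambda$ then contributes at least one
to the index of the bow Dirac operator, while a maximum principle shows that the
cokernel has dimension at most $n$. This single count gives the boundary
conditions, nondegeneracy, and completeness. We use no result of \cite{Third},
and we do not use the index theorem of \cite{First}.

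Much of the algebra is classical. The formulas relating the two kinds of zero
modes, and the expression for the density of harmonic spinors as a Laplacian, go
back to Corrigan and Goddard \cite{CG}. Their bow forms \eqref{second} are
central in \cite{Third}. Our way of organizing them follows the double complexes
of \cite{DK,KN}. Proposition~\ref{green} is a bow analogue of the formula for
the Green's function in \cite{CFTG,CWS}. Lemma~\ref{pole}(a) is Kronheimer's
argument \cite{Kr}, and the approximate frame in Proposition~\ref{up} follows
\cite{Second}. As in \cite{BvB,Third}, the isometry comes from showing that the
two differentials are adjoint. What we believe to be new is the treatment of the
points $\lambda$ by positivity and counting.

Section~\ref{sec:setup} fixes conventions and recalls the Up transform.
Section~\ref{sec:down} constructs the Down transform, and
Section~\ref{sec:comp} shows that the two are inverse. Sections~\ref{sec:mod}
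and \ref{sec:isom} compare the moduli spaces.

\section{Setup}\label{sec:setup}

\subsection{The multi-Taub-NUT Space}

Let $t:M\to\R^3$ be the multi-Taub-NUT space with $k$ distinct centres $\nu_p$,
fibres of period $2\pi$, and metric
\[
V|dt|^2+V^{-1}\varpi^2,\qquad V=l+\sum_p\frac1{2|t-\nu_p|}.
\]
Put $r=|t|$, $\varrho=1+r$, and $\Delta=\nabla^*\nabla$. We write
$\rho_R=\rho(t/R)$ for a radially decreasing cutoff equal to $1$ near the
origin. Hardy's inequality in $\R^3$ and Kato's inequality give
$\|u/\varrho\|\le C\|\nabla u\|$ for compactly supported sections of any bundle
with a unitary connection.

An \emph{instanton} is a Hermitian bundle $E$ of rank $n$ with a unitary
connection $A$ whose curvature is anti-self-dual and square integrable. As in
\cite{Third}, we always assume \emph{generic asymptotic holonomy}: the
eigenvalues of the holonomy around the fibres have $n$ distinct limits
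$e^{2\pi\ii\lambda/l}$, $\lambda\in\Lambda\subset\R/l\mathbb Z$. The only result
about instantons that we quote is \cite[Thms.~A and B]{First}, which gives
\begin{equation}\label{decay}
|F_A|=O(\varrho^{-2}),\qquad
\text{holonomy eigenvalues }=e^{2\pi\ii\lambda/l}+O(1/r).
\end{equation}

\subsection{Bows}

The bow is the circle $\R/l\mathbb Z$ cut at $k$ points $p$, one for each
centre. Each cut leaves a right endpoint $p-$ and a left endpoint $p+$, joined
by an edge. As in \cite{Third}, no $p$ lies in $\Lambda$. Points of the bow
outside $\Lambda$, including the $p\pm$, are called \emph{regular}.

Let $S=\mathbb C^2$, with Pauli matrices $\sigma_j$. The subscript $0$ denotes
the part of an endomorphism that is trace-free on $S$. The charge conjugate of a
column $B=(B_1,B_2)$ is $B^c=(-B_2^\dagger,B_1^\dagger)$. Inner products are
antilinear in the first argument.

\begin{define}
A \emph{generalized solution} $\B$ consists of the following data.
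\begin{itemize}
\item A Hermitian bundle $\E$ over the regular points, with a unitary connection
$\nabla_s$ and Hermitian endomorphisms $T_1,T_2,T_3$.
\item Maps $B_p:\E_{p+}\to S\otimes\E_{p-}$.
\item For each $\lambda\in\Lambda$, orthogonal splittings
$\E_{\lambda\pm}=\E_\lambda\oplus\E^\term_{\lambda\pm}$ of the spaces of
parallel sections on its two sides, a finite-dimensional Hermitian space
$W_\lambda$, and a map $Q_\lambda:W_\lambda\to S\otimes\E_\lambda$.
\end{itemize}
They are required to satisfy
\begin{gather}
\nabla_sT_1=-\ii[T_2,T_3]\quad\text{and cyclic permutations},\label{nahm}\\
\sigma\cdot(T(p-)-\nu_p)=(B_pB_p^\dagger)_0,\qquad
\sigma\cdot(T(p+)-\nu_p)=-(B_p^cB_p^{c\dagger})_0,\label{edge}\\
T_j=-\frac{J_j^\pm}{s-\lambda}+O(1)\ \text{ at }\lambda\pm,\qquad
\sigma\cdot[T]_\lambda=-(Q_\lambda Q_\lambda^\dagger)_0.\label{jump}
\end{gather}
Here $J^\pm$ is a representation of $\mathfrak{su}(2)$, with
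$[J_1,J_2]=\ii J_3$, that vanishes on $\E_\lambda$. The symbol $[T]_\lambda$
denotes the jump of the $\E_\lambda$ block, which is Lipschitz on each side by
\eqref{nahm}. Set
\[
n_\lambda=\dim W_\lambda+\#\{\text{irreducible summands of }
\E^\term_{\lambda+}\oplus\E^\term_{\lambda-}\}.
\]
A \emph{bow solution} is a generalized solution with every $n_\lambda=1$.
\end{define}

Thus at each $\lambda$ a bow solution has either equal ranks and
$\dim W_\lambda=1$, or one irreducible pole. This is the definition of
\cite{Second,Third}. There the remainder in \eqref{jump} is only required to be
in $L^2$. But $1/|T|$ is Lipschitz by \eqref{nahm}, so that requirement forces
$T=O(1/|s-\lambda|)$, and the next lemma applies.

\begin{lemma}\label{pole}
Let $T=O(1/|s|)$ solve \eqref{nahm} on one side of $s=0$, in a parallel frame.
\begin{itemize}
\item[(a)] $T=-J/s+O(1)$ for a representation $J$.
\item[(b)] For $t\in\R^3$, a solution of
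\begin{equation}\label{weyl}
(\nabla_s+\sigma\cdot(T-t))u=0
\end{equation}
either grows at least like $|s|^{-3/2}$, or is bounded (locally uniformly in
$t$) and has a limit at $0$. The bounded solutions have codimension $\sum(d-1)$,
where $d$ runs over the dimensions of the irreducible summands of $J$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The bounded triple $X=-sT$ satisfies $sX_1'=X_1+\ii[X_2,X_3]$ and its cyclic
permutations. This is a gradient flow in $\log|s|$ whose critical points are the
representations $J$. The Hessian at $J$ is $1+\Sigma\cdot\operatorname{ad}J$,
where $\Sigma$ is the spin one representation. On a summand of spin $\ell$ of
$\operatorname{ad}J$ its eigenvalues are $\ell+1,0,-\ell$, on total spins
$\ell+1,\ell,\ell-1$, whenever these occur. The kernel is the tangent space to
the conjugacy class of $J$, so the function is Morse--Bott. A bounded trajectory
therefore converges to a critical point. The rate is $O(|s|)$, because the
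positive eigenvalues are at least $1$.

(b) The equation is $u'=(\sigma\cdot J/s+O(1))u$. On a summand of spin $\ell$,
the matrix $\sigma\cdot J$ has eigenvalue $\ell$ with multiplicity $2\ell+2$ and
eigenvalue $-\ell-1$ with multiplicity $2\ell$. By Levinson's theorem
\cite[Ch.~3, Thm.~8.1]{CL} there is a basis of solutions
$|s|^{\mu}(u_\mu+o(1))$, where $u_\mu$ runs over an eigenbasis and $\mu$ is its
eigenvalue.
\end{proof}

\subsection{Manifolds and Bundles from Bows}

A \emph{small} solution $x=(\nabla_s,t,b)$ is a solution on a line bundle $e$
with $\Lambda=\emptyset$. The hyperk\"ahler quotient formed by the small
solutions is $M$ \cite{Ch}, \cite[Sec.~3.5]{Second}. The fibres $e_s$ descend to
line bundles on $M$, with connections given by horizontal lifts. These
connections are anti-self-dual, with curvature $O(\varrho^{-2})$ and holonomy
$e^{-2\pi\ii s/l}+O(1/r)$. On each interval they depend on $s$ through the term
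$\ii s\varpi/V$.

Fix a generalized solution $\B$ and $x\in M$. Let $\V_x$ be the space of
sections $\eta$ of $\Hom(e,\E)$ that are $H^1$ on each subinterval and have a
common value in $\Hom(e_\lambda,\E_\lambda)$ at $\lambda\pm$. Put
\[
H_x=L^2(S\otimes\Hom(e,\E))\oplus\bigoplus_\lambda\Hom(e_\lambda,W_\lambda)
\oplus\bigoplus_p\big(\Hom(e_{p-},\E_{p+})\oplus\Hom(e_{p+},\E_{p-})\big).
\]
We call these the Nahm, $W$, and edge components. The bow Dirac operator
$\D=\D^x:S\otimes\V_x\to H_x$ is
\[
\D\eta=\begin{pmatrix}
(-\nabla_s+\sigma\cdot(T-t))\eta\\
-Q_\lambda^\dagger\eta(\lambda)\\
B_p^\dagger\eta(p-)-\eta(p+)b_p^\dagger\\
-B_p^{c\dagger}\eta(p+)+\eta(p-)b_p^{c\dagger}
\end{pmatrix}.
\]
It is bounded, by the one-dimensional Hardy inequality. We write
$\D_\zeta\eta=\D(\zeta\otimes\eta)$ for $\zeta\in S$. An element of
$\Ker\D^\dagger$ has a bounded Nahm component solving \eqref{weyl}, whose
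$\E_\lambda$ part jumps by $Q_\lambda$ applied to the $W_\lambda$ component.

Integrate $\|\D\eta\|^2$ by parts. The terms that are trace-free on $S$ are
exactly the errors in \eqref{nahm}, \eqref{edge}, and the second equation of
\eqref{jump}. The poles give no boundary term, since the terminating part of
$\eta$ is $o(|s-\lambda|^{1/2})$. Hence $\D^\dagger\D=1_S\otimes L$, where
$L:\V\to\V^*$ has quadratic form
\begin{equation}\label{q}
q(\eta)=\|\nabla_s\eta\|^2+\sum_j\|(T_j-t_j)\eta\|^2
+\text{nonnegative point terms}.
\end{equation}
We call $\B$ \emph{nondegenerate} if $\D^x$ is injective for all $x$. This is
the condition under which the Up transform is defined. At a pole of spin $\ell$
we have $J^2=\ell(\ell+1)$ and $|J\cdot t|\le\ell r$, so
$\sum(T_j-t_j)^2\ge cr^2-C$ everywhere. For large $r$ it follows that
\begin{equation}\label{large}
r^2\|\eta\|^2+r\|\eta\|_\infty^2\le Cq(\eta).
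\end{equation}

\begin{lemma}\label{index}
$\D$ is Fredholm, and
$\dim\Ker\D^\dagger-\dim\Ker\D=\sum_\lambda n_\lambda$.
\end{lemma}
\begin{proof}
On a subinterval of rank $R$, the Nahm component of $\D$ is injective on
$S\otimes H^1_0$ with closed range, by \eqref{q}. Its cokernel consists of the
$L^2$ solutions of \eqref{weyl}. By Lemma~\ref{pole} these are cut out of a
space of dimension $2R$ by $\sum(d-1)$ conditions at each pole. The conditions
at the two ends are independent. Indeed, a relation between them is a solution
of the adjoint equation that vanishes to order $3/2$ at both ends, so it lies in
$H_0^1$ and is zero.

Attribute $R$ of the $2R$ dimensions to each end. Then $\lambda\pm$ contributes
$\dim\E_\lambda$ plus the number of summands of $\E^\term_{\lambda\pm}$, and
$p\pm$ contributes $\dim\E_{p\pm}$. Add the dimensions of the $W$ and edge
components, and subtract $2\dim(\V/H^1_0)$. What remains is $\sum n_\lambda$.
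\end{proof}

The spaces $\V_x$ and $H_x$ form bundles with connection over $M$. We identify
$S$ with the parallel positive spinors. Let $c_a:S\to S^-$ be Clifford
multiplication by an orthonormal frame. Appendix~\ref{app} shows that
\begin{equation}\label{beta}
\nabla_a\D=\beta c_a,\qquad \Delta\D=0,
\end{equation}
for a bounded multiplication operator $\beta:S^-\otimes\V\to H$. Its Nahm
component $\beta_N$ is $V^{-1/2}$ times a unitary map $S^-\to S$. Its edge
components are $O(\varrho^{-1/2})$, and its $W$ components vanish.

If $\B$ is itself a small solution $y$, we write $\V^{yx},H^{yx},\D^{yx}$, and
so on. For general $\B$, $\eta\in\V_y$, and $\theta\in\V^{yx}$, composition
obeys the Leibniz rule
\begin{equation}\label{leibniz}
\D^x_\zeta(\eta\theta)=(\D^y_\zeta\eta)\,\theta+\eta\,\D^{yx}_\zeta\theta .
\end{equation}
Differentiating in $y$ shows that $\D^{yx}$ satisfies \eqref{beta} as a function
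of $y$, with $(\beta\eta)\theta=-\eta\,\beta^{yx}\theta$.

\subsection{Dirac Operators and Green's Functions}

The following identity will be used for three different families.

\begin{lemma}\label{alg}
Let $\D:S\otimes\V\to H$ be a smooth family of operators over a Riemannian
four-manifold. Suppose that $\D^\dagger\D=1_S\otimes L$ with $L$ invertible, and
that \eqref{beta} holds for a Clifford quadruple $c_a:S\to S'$. Put $f=L^{-1}$
and $P=1-\D f\D^\dagger$. Then
\begin{gather*}
2\beta^\dagger\D=\sum c_a\nabla_aL,\qquad
\D\sum c_a^\dagger\nabla_af=-2(1-P)\beta f,\\
\Delta f=4\tr_{S'}f\beta^\dagger P\beta f .
\end{gather*}
\end{lemma}
\begin{proof}
Write $\beta^\dagger\D=\sum c_aR_a$. Differentiating $\D^\dagger\D$ gives
\[
\nabla_aL=R_a+R_a^\dagger+\sum_{a'\ne a}c_a^\dagger c_{a'}(R_{a'}-R_{a'}^\dagger).
\]
The three matrices $c_a^\dagger c_{a'}$ are trace-free and independent, so
$R_a=R_a^\dagger=\frac12\nabla_aL$. This is the first identity. The second
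follows from its adjoint and $\nabla f=-f(\nabla L)f$. Finally,
$\Delta L=-4\tr\beta^\dagger\beta$ and
$\sum(\nabla_aL)f(\nabla_aL)=2\tr\beta^\dagger\D f\D^\dagger\beta$. Substitute
these into $\Delta f=-f(\Delta L)f-2\sum f(\nabla_aL)f(\nabla_aL)f$.
\end{proof}

Let $E$ be an instanton and $\F_s=(E\otimes e_s)^*$. Write $D=\sum c_a\nabla_a$
for the Dirac operator from $S$ to $S^-$ with coefficients in $\F_s$,
$E^*\otimes\V$, or $E^*\otimes H$. Put $D_\zeta u=D(\zeta\otimes u)$.
Anti-self-duality, \eqref{beta}, and \eqref{fierz} give
\begin{equation}\label{comm}
\begin{aligned}
D_{\zeta'}^\dagger D_\zeta&=\ip{\zeta',\zeta}\Delta,&
[D_{\zeta'}^\dagger,\D_\zeta]&=-2\ip{\zeta',\zeta}\beta,\\
\D_{\zeta'}^\dagger\D_\zeta&=\ip{\zeta',\zeta}L,&
[D_\zeta,\D_{\zeta'}^\dagger]&=2\ip{\zeta',\zeta}\beta^\dagger .
\end{aligned}
\end{equation}
A \emph{harmonic spinor} is a solution of $D^\dagger\psi=0$.

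\begin{lemma}\label{analysis}
Let $\delta$ be the distance from $s$ to $\Lambda$.
\begin{itemize}
\item[(a)] For every $s$, if $\varrho\xi\in L^2(\F_s)$, then $\Delta u=\xi$ has
a unique solution $u=G_s\xi$ with
$\|u/\varrho\|+\|\nabla u\|\le C\|\varrho\xi\|$. The projection onto the $L^2$
harmonic spinors is $\Pi_s=1-DG_sD^\dagger$. Matrix elements of $G_s$ and
$\Pi_s$ between test sections are continuous in $s$.
\item[(b)] For regular $s$, $\|G_s\|\le C/\delta^2$, $G_s$ preserves exponential
decay, and harmonic sections of polynomial growth vanish. The $L^2$ harmonic
spinors form a smooth bundle of finite rank. They decay exponentially and
satisfy $\|\varrho\psi\|\le C\|\psi\|/\delta$.
\item[(c)] $\|G_s\|$ is unbounded as $s\to\lambda\in\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Existence and uniqueness follow from Hardy's inequality. The bound is
uniform in $s$, so weak compactness and uniqueness give continuity.

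(b) By \eqref{decay}, the holonomy eigenvalues of $\F_s$ and of
$S^-\otimes\F_s$ have distance at least $c\delta-C/r$ from $1$. The Poincar\'e
inequality on the fibres and Hardy's inequality give
$c\delta^2\|u\|^2\le\|\nabla u\|^2$. On $S^-$, the Weitzenb\"ock formula gives
$\|\nabla u\|^2\le\|D^\dagger u\|^2+C\|u/\varrho\|^2$. So for a Lipschitz weight
$g$ and a harmonic spinor $\psi$,
\begin{align*}
c\delta^2\|gu\|^2&\le\operatorname{Re}\ip{\Delta u,g^2u}+\|u\,dg\|^2,\\
c\delta^2\|g\psi\|^2&\le\|\psi\,dg\|^2+C\|g\psi/\varrho\|^2 .
\end{align*}
Take for $g$ truncations of $e^{\pm\epsilon\varrho}$ and of $\varrho$. The bound
on $\|\varrho\psi\|$ makes the unit ball of harmonic spinors compact. Smoothness
holds because $D$ is affine in $s$ with a bounded coefficient.

(c) Over a ball of fixed radius $R$ far out in $\R^3$, the bundle $\F_\lambda$
is almost flat and has a holonomy eigenvalue close to $1$. Cutting off an almost
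parallel section gives $\|\nabla u\|\le(C/R)\|u\|$, with $R$ arbitrary. The same
bound holds for $s$ close to $\lambda$.
\end{proof}

\subsection{The Up Transform}

\begin{define}
A \emph{dual pair} consists of an instanton $E$, a generalized solution $\B$,
and smooth sections $v$ of $E^*\otimes H$ and $\Psi$ of
$S^-\otimes E^*\otimes\V$, such that
\begin{equation}\label{star}
D_\zeta v=-2\D_\zeta\Psi\quad(\zeta\in S),\qquad D^\dagger\Psi=0,\qquad
\D^\dagger v=0 .
\end{equation}
\end{define}

By \eqref{fierz}, the first equation is equivalent to
$\nabla_av=-\D c_a^\dagger\Psi$. Hence $v^\dagger\nabla v=0$, and $v^\dagger v$
is parallel. Applying $D_\zeta^\dagger$ and $\D_\zeta^\dagger$ to the first
equation gives
\begin{equation}\label{second}
\Delta v=4\beta\Psi,\qquad L\Psi=\beta^\dagger v .
\end{equation}
We write $v_N$ and $w$ for the Nahm and $W$ components of $v$. For spinors with
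coefficients in $\F_s$ tensored with a vector space, we put
$(\Psi_1,\Psi_2)=\int_M\Psi_1\Psi_2^\dagger$. This contracts $S^-\otimes\F_s$
and leaves a linear map.

Let $\B$ be a nondegenerate bow solution, and put $f=L^{-1}$. Its \emph{Up
transform} is $E=\Ker\D^\dagger\subset H$ with the induced connection. It has
rank $n=|\Lambda|$ by Lemma~\ref{index}. Let $v:E\to H$ be the inclusion, and
put $\Psi=f\beta^\dagger v$.

\begin{proposition}\label{up}
$\Up\B$ is an instanton with asymptotic holonomy $\Lambda$, and $v,\Psi$ make it
a dual pair with $\B$. At interior regular points,
$(\Psi(s),\Psi(s))=\pi^2$. Moreover,
\begin{equation}\label{psidecay}
q(\Psi)^{1/2}=O(r^{-1}),\qquad \|\Psi\|_\infty=O(r^{-3/2}).
\end{equation}
\end{proposition}
\begin{proof}
Differentiating $\D^\dagger v=0$ gives $\nabla_av=-\D c_a^\dagger\Psi$. For
$\zeta'\perp\zeta$ we obtain
$D_{\zeta'}^\dagger D_\zeta v=-2\D_\zeta D_{\zeta'}^\dagger\Psi$. The left side
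is $v$ composed with a component of the self-dual curvature of $E$. It takes
values in $E$, and the right side takes values in $E^\perp$, so both vanish.
Thus $E$ is anti-self-dual and $D^\dagger\Psi=0$.

By \eqref{large}, $\|\beta\eta\|\le Cq(\eta)^{1/2}/r$. This gives
\eqref{psidecay} and $\|\nabla v\|=O(1/r)$. By the Gauss equation the curvature
of $E$ is $O(r^{-2})$, hence square integrable.

For large $r$, define unit vectors $u_\lambda\in H_x$ as follows. If
$W_\lambda\neq0$, take $u_\lambda$ in the $W_\lambda$ component. If there is a
pole of spin $\ell$ at $\lambda\pm$, cut off and normalize
$|s-\lambda|^\ell e^{-r|s-\lambda|}\varepsilon$. Here
$\varepsilon\in S\otimes\E^\term_{\lambda\pm}$ is the extreme weight vector with
$\sigma\cdot J\varepsilon=\ell\varepsilon$ and
$\sigma\cdot t\,\varepsilon=\mp r\varepsilon$. In both cases
$|\ip{u_\lambda,\D\eta}|\le C\|\eta\|_\infty$. So by \eqref{large},
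\begin{equation}\label{frame}
\text{the $n$ orthonormal vectors $u_\lambda$ lie within $O(r^{-1/2})$ of $E_x$.}
\end{equation}
Up to $O(1/r)$, the holonomy of $E$ is the restriction of that of $H$, which is
multiplication by $e^{2\pi\ii s/l}$. Hence its eigenvalues tend to the
$e^{2\pi\ii\lambda/l}$.

By Lemma~\ref{alg}, the $\End\E_s$-valued function $f(s,s)$ on $M$ satisfies
$\Delta f(s,s)=4\Psi(s)\Psi(s)^\dagger$. Also
$\ip{\eta_0,f(s,s)\eta_0}=\max_\eta|\ip{\eta_0,\eta(s)}|^2/q(\eta)$. Near $s$
the potential in \eqref{q} is $r^2+O(r)$, so $f(s,s)=(1+o(1))/2r$. Therefore
\[
4(\Psi(s),\Psi(s))=\lim_{R\to\infty}\int_Mf(s,s)\,\Delta\rho_R
=2\pi\cdot\tfrac12\cdot4\pi .\qedhere
\]
\end{proof}

\section{Down Transform}\label{sec:down}

Fix an instanton $E$. We construct a generalized solution $\Down E$ forming a
dual pair with it.

\subsection{Nahm and Bifundamental Data}

For each $s$, let $\E_s$ be the dual of the space of $L^2$ harmonic spinors with
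coefficients in $\F_s$. Hermitian conjugation identifies $\E_s$ with the fibre
used in \cite{Third}. Put $\Psi(s)=\pi\sum\psi_i\otimes\psi_i^*$, where $\psi_i$
is an orthonormal basis and $\psi_i^*$ is the dual basis. The values of
$\Psi(s)$ span $\E_s$, and
\begin{equation}\label{proj}
(\Psi(s),\Psi(s))=\pi^2,\qquad
\Pi_s(y,x)=\pi^{-2}\ip{\Psi_x(s),\Psi_y(s)}_{\E_s}.
\end{equation}
At regular points, define $\nabla_s$, $T_j$, and $B_p$ by compressing
$\partial_s$, $t_j$, and $b_p$ to the harmonic spinors. Equivalently, the Nahm
and edge components of $\D_\zeta\Psi$ are annihilated by $\Pi$. Define the same
components of $v$ by $v=4G\beta\Psi$. They decay exponentially on $M$.

\begin{proposition}\label{regular}
Equations \eqref{nahm} and \eqref{edge} hold, and \eqref{star} holds at regular
points.
\end{proposition}
\begin{proof}
The commutators in \eqref{comm} do not depend on the bow equations. Hence
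\[
\D_\zeta\Psi=DGD^\dagger\D_\zeta\Psi=-2D_\zeta G\beta\Psi=-\tfrac12D_\zeta v .
\]
Apply the formal adjoint $\D_{\zeta'}^\dagger$, including its boundary terms at
$p\pm$, with $\zeta'\perp\zeta$. This gives
$D_\zeta\D_{\zeta'}^\dagger v=-2\D_{\zeta'}^\dagger\D_\zeta\Psi$. The operator
$\D_{\zeta'}^\dagger\D_\zeta$ is a matrix entry of the error in \eqref{nahm} and
\eqref{edge}, and it acts on $\E$ alone. So the right side is a harmonic spinor,
while the left side is orthogonal to harmonic spinors. Both vanish. Thus the
error is zero, and $\D^\dagger v=0$ because $D_\zeta$ is injective.
\end{proof}

\subsection{Fundamental Data}

Fix $\lambda\in\Lambda$, and use parallel frames on its two sides.

\begin{proposition}\label{limits}
The first condition in \eqref{jump} holds. In $C^\infty_{\rm loc}(M)$, $v_N(s)$
is bounded and has one-sided limits, and $\Psi(s)$ is Lipschitz. There are
isometric embeddings $\E_\lambda\subset\Ker J^\pm\subset\E_{\lambda\pm}$ under
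which both limits of $\Psi(s)$ equal $\Psi(\lambda)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{analysis}, $T=O(1/\delta)$ and
$\|v_N/\varrho\|\le C\|\varrho\Psi\|=O(1/\delta)$. Since $\Psi$ is harmonic with
fixed norm, elliptic estimates give $v_N=O(1/\delta)$ locally uniformly on $M$.
Lemma~\ref{pole} now gives the pole, and shows that $v_N$ is bounded and has
limits. The equation $\Delta v=4\beta\Psi$ upgrades this to
$C^\infty_{\rm loc}$.

Equation \eqref{star} expresses $\nabla_s\Psi$ and $(T_j-t_j)\Psi$ through
$\nabla v_N$, so both are bounded. Hence the limits $\Psi(\lambda\pm)$ exist and
are annihilated by $J^\pm$. By continuity of $\Pi_s$, the second formula in
\eqref{proj} holds for $\Pi_\lambda$ with either limit. So
$\eta\mapsto\pi^{-1}\ip{\eta,\Psi(\lambda\pm)}$ is an antilinear partial
isometry onto the $L^2$ harmonic spinors at $\lambda$. This gives the
embeddings.
\end{proof}

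Let $\E^\term_{\lambda\pm}$ be the orthogonal complements of $\E_\lambda$. Then
$\Psi$ is a smooth section of $S^-\otimes E^*\otimes\V$.

To find $W_\lambda$, consider the family $e^{-\ii\kappa\cdot t}D
e^{\ii\kappa\cdot t}$ with parameters $(\kappa,s)\in\R^3\times\R$. It is affine
in the parameters. Its derivatives are $\Gamma e_a$, where
$\Gamma=\partial_sD=-\beta_N^\dagger$, $e_4=1$, and $e_1,e_2,e_3$ are imaginary
quaternion units on $S$ (Appendix~\ref{app}). Its Green's operator is
$G_{\kappa,s}=e^{-\ii\kappa\cdot t}G_se^{\ii\kappa\cdot t}$. Since
$v_N=-4G\Gamma^\dagger\Psi$, Lemma~\ref{alg} and \eqref{proj} give, at regular
$s$ and $\kappa=0$,
\begin{align}
4\pi^2\big(-\partial_s^2+|t_x-t_y|^2\big)G_s(y,x)&=\ip{v_N(x),v_N(y)},\label{G2}\\
D\sum e_a^\dagger\partial_aG&=-2(1-\Pi)\Gamma G,\label{G1}\\
\Pi\Gamma G(\zeta\otimes\xi)&=-\frac1{4\pi^2}\ip{v_N(\xi),\zeta\otimes\Psi}.\label{G0}
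\end{align}
Here $\xi$ is a test section and $v_N(\xi)=\int_M\xi^\dagger v_N$.

Now replace $D$ by the column $(D,\epsilon)$. Its Laplacian
$\Delta+\epsilon^2$ is invertible for \emph{all} $s$. By Lemma~\ref{alg},
$\ip{\xi,G^\epsilon_{\kappa,s}\xi}$ is superharmonic in $(\kappa,s)$. It
converges boundedly as $\epsilon\to0$, so
\[
\big\langle\xi,(-\partial_s^2+|t_x-t_y|^2)G_s\,\xi\big\rangle
\]
is a nonnegative measure in $s$, also across $\lambda$. Thus $\partial_sG$ has
one-sided limits at $\lambda$, and the atom
$\mathbf a=-4\pi^2[\partial_sG]_\lambda$ is a positive semidefinite form on test
sections. Define $W_\lambda$ and the distribution $w$ by factoring this form:
\[
\ip{\xi',\mathbf a\,\xi}=\ip{w(\xi),w(\xi')}_{W_\lambda},
\qquad W_\lambda=\{w(\xi):\xi\text{ a test section}\}.
\]

\begin{proposition}\label{fund}
$W_\lambda$ is finite-dimensional. There is a map $Q_\lambda$ for which
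\eqref{jump} and the remaining components of \eqref{star} hold.
\end{proposition}
\begin{proof}
Take the jump of \eqref{G1} at $\lambda$. The operators $G$ and
$\partial_\kappa G$ are continuous, so \eqref{G0} gives
\[
\ip{w(\xi),D_\zeta w}=2\ip{[v_N](\xi),\zeta\otimes\Psi(\lambda)},
\]
where $[v_N]$ is the jump of the $\E_\lambda$ part. The values of
$\Psi(\lambda)$ span $\E_\lambda$, so $w(\xi)=0$ implies $[v_N](\xi)=0$. We may
therefore define $Q_\lambda w(\xi)=[v_N](\xi)$. The map $w_0\mapsto\ip{w_0,w}$
embeds $\Ker Q_\lambda$ in the parallel sections of $\F_\lambda$, so
$\dim W_\lambda<\infty$. We obtain
\begin{equation}\label{Q}
[v_N]=Q_\lambda w,\qquad D_\zeta w=2Q_\lambda^\dagger(\zeta\otimes\Psi(\lambda)).
\end{equation}
These are the missing components of \eqref{star}, and they show that $w$ is
smooth. Finally, take the jump of the $\E_\lambda$ part of
$D_\zeta v_N=-2(-\nabla_s+\sigma\cdot(T-t))(\zeta\otimes\Psi)$ and pair it with
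$\zeta'\perp\zeta$. By \eqref{Q},
\[
\ip{\zeta',(\sigma\cdot[T]_\lambda+Q_\lambda Q_\lambda^\dagger)\zeta}\,
\Psi(\lambda)=0 .
\]
This is the second equation in \eqref{jump}.
\end{proof}

This completes the construction of $\Down E$ and of its dual pair.

\begin{proposition}\label{atleast}
$n_\lambda\ge1$ for every $\lambda\in\Lambda$.
\end{proposition}
\begin{proof}
Suppose $n_\lambda=0$. On an interval $|s-\lambda|<2\epsilon$, $T$ is then
Lipschitz and $v_N$ solves \eqref{weyl} across $\lambda$. For large $r$,
\[
\partial_s^2|v_N|^2=4|\sigma\cdot(T-t)v_N|^2-2\ip{v_N,(\sigma\cdot\nabla_sT)v_N}
\ge r^2|v_N|^2 .
\]
Since $v^\dagger v$ is parallel, $\int|v_N|^2ds$ is bounded on $M$. Hence
$|v_N(s)|\le Ce^{-cr}$ for $|s-\lambda|\le\epsilon$.

For a test section $\xi$, the function $z=\ip{\xi,G_{\kappa,s}\xi}$ is bounded
on the slab $|s-\lambda|\le\epsilon$, by Lemma~\ref{analysis}(a). There is no
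atom, so \eqref{G2} gives
$-(\partial_s^2+\sum\partial_{\kappa_j}^2)z\le C\|\xi\|^2$. On the boundary of
the slab, $z\le C\|\xi\|^2$ by Lemma~\ref{analysis}(b). The maximum principle
gives $z\le C\|\xi\|^2$ throughout. This contradicts Lemma~\ref{analysis}(c).
\end{proof}

\section{Completeness and Uniqueness}\label{sec:comp}

\subsection{The Green's Function of a Dual Pair}

For $y\neq x$, the operator $\D^{yx}$ is bijective. To see this, note that a
section $\theta$ with $q^{yx}(\theta)=0$ is parallel and intertwines the two
small solutions. At most one $b_p$ vanishes, so a nonzero $\theta$ has constant
length and is a multiple of a gauge equivalence. Thus $\D^{yx}$ is injective,
and its index is zero by Lemma~\ref{index}. Put $f^{yx}=(L^{yx})^{-1}$.

\begin{proposition}\label{green}
Given a dual pair, a point $x$, and $u\in\Ker(\D^x)^\dagger$, define
$Y_y(\theta)=\ip{u,v_y\theta}$ for $\theta\in\V^{yx}$. Then for $y\ne x$ and
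regular $s$,
\[
Y_y(f^{yx}\delta_s)=4\pi^2G_s(y,x)\ip{u,v_x}.
\]
\end{proposition}
\begin{proof}
Write $\Psi=\sum\chi_i\otimes\Psi^i$ with $\chi_i\in S^-$, and put
$U^i(\omega)=\ip{u,\Psi_y^i\,\omega}$ for $\omega\in H^{yx}$. All derivatives
below are in $y$. Since $u$ is orthogonal to the image of $\D^x$, equations
\eqref{star}, \eqref{second}, and \eqref{leibniz} give
\begin{equation}\label{dY}
\nabla_aY(\theta)=\sum_iU^i\D^{yx}(c_a^\dagger\chi_i\otimes\theta),\qquad
\Delta Y(\theta)=-4\sum_iU^i\beta^{yx}(\chi_i\otimes\theta).
\end{equation}
Apply Lemma~\ref{alg} to $\D^{yx}$, for which $P=0$. It gives $\Delta f^{yx}=0$
and
\[
\sum_a\nabla_aY\,\nabla_af^{yx}=-2\sum_iU^i\beta^{yx}(\chi_i\otimes f^{yx})
=\tfrac12(\Delta Y)f^{yx}.
\]
So $h(y)=Y_y(f^{yx}\delta_s)$ is harmonic for $y\neq x$.

We have $|Y_y(\theta)|\le C\|\theta\|_\infty$. For $y$ far from $x$ we also have
$\|f^{yx}\delta_s\|_\infty\le C/|t_x-t_y|$, by \eqref{q}. Hence $h\to0$ at
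infinity.

Let $y$ approach $x$ at distance $d$ along a geodesic with unit tangent $X$, and
identify $e_y$ with $e_x$ by parallel transport. Then
$\D^{yx}=\D^{xx}+d\,\beta^{xx}c(X)+O(d^2)$, and $\Ker\D^{xx}=S\otimes1$. On this
kernel, $\beta^{xx}c(X)$ is an isometry with image orthogonal to that of
$\D^{xx}$ (Appendix~\ref{app}). So for $z\in\mathbb C$ and $\theta$ orthogonal
to the constants,
\[
q^{yx}(z+\theta)=(1+O(d))\big(d^2|z|^2+q^{xx}(\theta)\big).
\]
It follows that $f^{yx}\delta_s=d^{-2}+O(d^{-1})$, and hence
$h=d^{-2}\ip{u,v_x}+O(d^{-1})$.

The difference of the two sides in the proposition is therefore harmonic off
$x$, is $o(d^{-2})$ at $x$, and tends to zero at infinity. It vanishes by the
maximum principle.
\end{proof}

For a dual pair, let $K(y,x)$ be the measure
$\theta\mapsto\ip{v_x,v_y\theta}$ on the bow. It has density
$\ip{v_N(x),v_N(y)}$, atoms $\ip{w(x),w(y)}$ at $\Lambda$, and further atoms at
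the $p\pm$. Taking $u\in v_x(E_x)$ in Proposition~\ref{green} gives
\begin{equation}\label{K}
K(y,x)=4\pi^2\big(L^{yx}G(y,x)\big)N_x,\qquad N=v^\dagger v .
\end{equation}
In the interior of the bow intervals, $L^{yx}=-\partial_s^2+|t_x-t_y|^2$.

\subsection{Completeness}

\begin{theo}\label{complete}
For every instanton $E$, $\Down E$ is a nondegenerate bow solution, and
$v:E\to\Up\Down E$ is a unitary isomorphism of bundles with connection.
\end{theo}
\begin{proof}
Let $u\in\Ker(\D^x)^\dagger$ be orthogonal to $v_x(E_x)$. By
Proposition~\ref{green}, $Y_y=0$ for all $y\neq x$. The $c_a^\dagger$ span
$\Hom(S^-,S)$ and $\D^{yx}$ is onto, so \eqref{dY} gives $U^i=0$. The values of
$\Psi(s)$ span $\E_s$, so the Nahm and edge components of $u$ vanish. The values
of $w$ span $W_\lambda$, so $Y=0$ now gives $u=0$. Thus $v_x$ maps onto
$\Ker(\D^x)^\dagger$. By Proposition~\ref{atleast} and Lemma~\ref{index},
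\[
n\le\sum_\lambda n_\lambda=\dim\Ker(\D^x)^\dagger-\dim\Ker\D^x
\le\operatorname{rank}v_x\le n .
\]
Equality holds throughout. So every $n_\lambda=1$, $\D^x$ is injective, and
$v_x$ is bijective onto $\Ker(\D^x)^\dagger$. It preserves connections because
$v^\dagger\nabla v=0$.

It remains to show that $N=1$. In the interior of the intervals, atoms included,
$K=4\pi^2L^{yx}G$ by \eqref{G2} and the definition of $w$. Comparing with
\eqref{K} and letting $y\to x$, we see that $v_N$ and $w$ vanish on the parallel
subbundle $\operatorname{Im}(1-N)$. By \eqref{second} so does $\Psi$, and hence
so do the edge components of $v$. Since $v$ is injective, this subbundle is
zero.
\end{proof}

\subsection{Uniqueness}

\begin{theo}\label{unique}
For every nondegenerate bow solution $\B$ there is a natural unitary isomorphism
$\B\cong\Down\Up\B$, which matches the two dual pairs. Hence $\Up$ and $\Down$
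are mutually inverse bijections on gauge equivalence classes.
\end{theo}
\begin{proof}
Let $E=\Up\B$, and use primes for the objects belonging to $\Down E$. By
Proposition~\ref{up}, $\Psi(s)=\Phi_s^\dagger\Psi'(s)$ for an isometric
embedding $\Phi_s:\E_s\to\E_s'$ at interior regular points. Locally in $s$,
$\Phi_s$ is determined by the values of $\Psi$ at finitely many points of $M$.
So it is smooth in $s$ and extends isometrically to $p\pm$.

At regular points, the components of $v$ have polynomial growth, by
$v^\dagger v=1$ and \eqref{weyl}. By \eqref{second} and
Lemma~\ref{analysis}(b), they equal those of $\Phi^\dagger v'$. Both pairs have
$N=1$, so \eqref{K} gives $K=K'$. In particular
$|\Phi^\dagger v_N'|=|v_N'|$. Thus $v_N'$, and with it $\Psi'$, takes values in
the image of $\Phi$. So $\Phi$ is onto.

Subtracting the two copies of \eqref{star} gives
$(\D_\zeta-\Phi^\dagger\D'_\zeta\Phi)\Psi=0$ at regular points. The values of
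$\Psi$ span $\E$, so $\Phi$ intertwines $\nabla_s$, $T$, and $B$. Being
parallel, $\Phi$ extends to $\lambda\pm$. Since
$\Psi(\lambda)=\Phi^\dagger_{\lambda\pm}\Psi'(\lambda)$, both extensions of
$\Phi^\dagger$ restrict to the same map $\E'_\lambda\to\E_\lambda$. This map is
onto, because both dimensions equal the smaller of the two adjacent ranks.

Finally, $W_\lambda$ and $W'_\lambda$ are nonzero exactly when the adjacent
ranks agree. Equality of the atoms of $K$ and $K'$ then gives a unique unitary
map taking $w$ to $w'$. By \eqref{Q} it intertwines $Q$ and $Q'$.
\end{proof}

\begin{remark}
When the ranks at $\lambda$ agree, \cite{Third} defines $W_\lambda$ as the space
of bounded harmonic sections. This is the same space. Indeed, $w$ is bounded and
harmonic, and $|w|\to1$ at infinity by \eqref{frame}. Let $h$ be another such
section. On a complete manifold of nonnegative Ricci curvature, the means of a
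bounded subharmonic function over large balls tend to its supremum \cite{Li}. So
$|h|^2\to\sup|h|^2$ in mean. By polarization, we may subtract a multiple of $w$
to arrange that $\ip{w,h}\to0$ in mean. By Caccioppoli's inequality
$|\nabla h|\to0$ in mean, so $h$, like $w$, lies asymptotically in the holonomy
eigenline. Hence $h=0$. The norm of \cite{Third} makes $w/2\pi$ a unit vector,
and \eqref{Q} is then the formula for $Q_\lambda$ given there, up to a constant
phase.
\end{remark}

\section{Moduli}\label{sec:mod}

Both moduli spaces are framed. On the bow side one fixes the representation
$(\E,W,J^\pm)$ and divides by gauge transformations that act trivially on
$W_\lambda$ and $\E^\term_{\lambda\pm}$. On the instanton side one divides by
gauge transformations that tend to the identity at infinity. Up to
$O(r^{-1/2})$, the vectors $u_\lambda$ of \eqref{frame} can be chosen to depend
only on the representation. They therefore identify the ends of all the
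instantons obtained from it, and this frames $\Up\B$.

An isomorphism between two solutions acts by a phase on $W_\lambda$, or, by
Schur's lemma, on $\E^\term_{\lambda\pm}$. In the limit it multiplies
$u_\lambda$, which spans the holonomy eigenline of $\lambda$, by the same phase.
All choices of phases occur. So the bijection of Theorem~\ref{unique} also holds
for framed classes.

The metric on the instanton moduli space is the $L^2$ metric on
\[
\HH_A=\{\dot A\in L^2: d_A^+\dot A=0,\ d_A^*\dot A=0\},\qquad
|\dot A|^2=-\sum\tr\dot A_a^2 .
\]
Variations of the bow data form a real Hilbert space $\T$ with norm
\[
\int\Big(|\dot\nabla_s|^2+\sum_j|\dot T_j|^2\Big)ds+\sum_p|\dot B_p|^2
+\sum_\lambda|\dot Q_\lambda|^2 .
\]
We identify a variation with the multiplication operator $Z=\dot\D$. The
quaternion units $e_a\in\End S$ act by $Z\mapsto Ze_a$. The gauge directions are
$Z_g=g\D-\D g$, where $g$ is a skew-Hermitian $H^1$ section of $\End\E$. At each
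$\lambda$ the $\E_\lambda$ block of $g$ is continuous and its other blocks
vanish, and $g$ acts as zero on $W_\lambda$. The tangent space $\HH_\B$ of the
bow moduli space, a hyperk\"ahler quotient, is the orthogonal complement of all
the $Z_ge_a$.

The Nahm components, taken in a unitary basis $h,h^c$ of $S$, form a pair
$h,\bar h$. So do the two components at each edge. Put $\epsilon_h=-1$ for the
first member of a pair and $\epsilon_{\bar h}=1$ for the second. For a
multiplication operator $Y$, define
\[
\hat Y_{\zeta,h}=Y_{\zeta,h}+\epsilon_hY_{\zeta^c,\bar h}^\dagger,\qquad
\hat Y=Y\text{ on the $W$ components}.
\]
From the formula for $\D$, an $L^2$ operator $Y$ has $\hat Y\in\T$, and
\begin{equation}\label{hat}
\ip{Z,\hat Y}_\T=\operatorname{Re}\ip{Z,Y}_{\rm HS}\qquad(Z\in\T),
\end{equation}
where HS denotes the Hilbert--Schmidt product. For $\eta\in\V$ and
$g=\ii\eta\eta^\dagger$, we have $Z_g=\hat Y$ with
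$Y_\zeta=-\ii(\D_\zeta\eta)\eta^\dagger$. So if $Z$ is orthogonal to the gauge
directions, then $\tr_SZ^\dagger\D$ is Hermitian. Applying this to each $Ze_a$
gives
\begin{equation}\label{harm}
\D^\dagger Z+Z^\dagger\D=1_S\otimes\dot L,\qquad
\tr_SZ^\dagger\D=\dot L\qquad(Z\in\HH_\B).
\end{equation}

\section{Isometry}\label{sec:isom}

Fix a nondegenerate bow solution $\B$ and $E=\Up\B$. By Theorem~\ref{unique},
\eqref{proj} holds at every $s$. Define
\[
(\U Z)_a=v^\dagger Zc_a^\dagger\Psi-\Psi^\dagger c_aZ^\dagger v .
\]
Since $\int_M\|Z_\zeta\Psi\|^2=\pi^2\|Z_\zeta\|_{\rm HS}^2$, the map $\U$ is
bounded from $\T$ to the $L^2$ skew-Hermitian one-forms. It commutes with the
quaternions. We shall see that on $\HH_\B$ it is the differential of $\Up$.

A one-form $\dot A$ acts on sections of $\Hom(E,\cdot)$ by
$\alpha_au=-u\dot A_a$. It changes $D$ by $\alpha=\sum c_a\alpha_a$.

\subsection{Down}

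The next lemma says that the differential of $\Down$ is $\U^*/4\pi^2$.

\begin{lemma}\label{adjoint}
Let $\dot A\in L^2$, and let $\varphi$ be a smooth section of
$S\otimes E^*\otimes\V$. Put
\[
\dot v=-\D\varphi,\qquad\dot\Psi=\tfrac12D\varphi,\qquad
\RR_\zeta=D_\zeta\dot v+\alpha_\zeta v+2\D_\zeta\dot\Psi .
\]
Assume that $\varphi$ and $\dot\Psi$ grow at most polynomially in $H^1$ of each
compact regular interval, and that $\varphi(\lambda)/\varrho\in L^2$. If
$D^\dagger\dot\Psi=-\alpha^\dagger\Psi$ and $\RR_\zeta=-2Z_\zeta\Psi$ for a
multiplication operator $Z$, then $4\pi^2Z=\U^*\dot A$.
\end{lemma}
\begin{proof}
Put $Y_\zeta=(\alpha_\zeta v,\Psi)$. We pair each component of $\RR$ with
$\Psi$. At regular points $\Psi$ and $v$ decay exponentially, so we may
integrate by parts. This gives $(D_\zeta\dot v,\Psi)=0$ and
$(\dot\Psi,\Psi)=0$. By the latter, $T$ and $B$ drop out of
$(\D_\zeta\dot\Psi,\Psi)$, and $\nabla_s$, $t$, $b$ can be moved to the second
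factor:
\begin{align*}
2\big((\D_\zeta\dot\Psi)_h,\Psi\big)
&=2\epsilon_h\big(\dot\Psi,(\D_{\zeta^c}\Psi)_{\bar h}\big)
=-\epsilon_h\big(\dot\Psi,D_{\zeta^c}v_{\bar h}\big)\\
&=\epsilon_h\big(\alpha_{\zeta^c}^\dagger\Psi,v_{\bar h}\big)
=\epsilon_hY_{\zeta^c,\bar h}^\dagger .
\end{align*}
In a $W$ component, the first and last terms of $\RR$ are $D$ applied to
constant multiples of $\varphi(\lambda)$. They pair to zero with
$\Psi(\lambda)$, since $\|\varphi(\lambda)\,d\rho_R\|\to0$. Altogether,
$-2\pi^2Z=(\RR,\Psi)=\hat Y$. For $Z'\in\T$, \eqref{hat} and Fubini's theorem
give
\[
\ip{Z',\hat Y}_\T=-\operatorname{Re}\int_M\sum_a
\ip{v^\dagger Z'c_a^\dagger\Psi,\dot A_a}=-\tfrac12\ip{\U Z',\dot A}.\qedhere
\]
\end{proof}

\subsection{Up}

\begin{lemma}\label{upvar}
For $Z\in\HH_\B$, the variation of the connection on $\Up\B$ is $\U Z$. It lies
in $\HH_A$, and $\U^*\U Z=4\pi^2Z$.
\end{lemma}
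\begin{proof}
By \eqref{harm}, the construction of $v$ and $\Psi$, and the proof of
\eqref{star}, apply to $\D+\epsilon Z$ to first order in $\epsilon$. We may take
$\dot v=-\D\varphi$ with $\varphi=fZ^\dagger v$. The variation of the connection
is then
\[
\dot A_a=\dot v^\dagger\nabla_av-(\nabla_av)^\dagger\dot v=(\U Z)_a .
\]
It satisfies $d_A^+\dot A=0$. The same holds for each $Ze_j$, which gives
$d_A^*\dot A=0$. The linearization of \eqref{star} reads
$\RR_\zeta=-2Z_\zeta\Psi$ and $D^\dagger\dot\Psi=-\alpha^\dagger\Psi$.

We check that $\dot\Psi=\frac12D\varphi$. By Lemma~\ref{alg},
$2\beta^\dagger\D=[D,L]$. By \eqref{fierz} and \eqref{harm},
\[
D(L\varphi)=D(Z^\dagger v)=-\sum c_aZ^\dagger\D c_a^\dagger\Psi=-2\dot L\Psi .
\]
Therefore
\[
L\dot\Psi=-\dot L\Psi+\beta^\dagger\dot v
=-\dot L\Psi-\tfrac12[D,L]\varphi=\tfrac12LD\varphi .
\]
By \eqref{large}, $q(\varphi)=O(1/r)$, $\|\varphi\|_\infty=O(1/r)$, and
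$q(\dot\Psi)$ is bounded. So Lemma~\ref{adjoint} applies.
\end{proof}

\subsection{The Norm Comparison}

\begin{theo}\label{isom}
The differential $\U:\HH_\B\to\HH_A$ of the Up transform is a quaternionic
linear bijection, and
\[
\|\U Z\|_{L^2}^2=4\pi^2\|Z\|^2 .
\]
Thus, with the $L^2$ metric divided by $4\pi^2$, the Up and Down transforms are
hyperk\"ahler isometries.
\end{theo}
\begin{proof}
Lemma~\ref{upvar} gives everything except surjectivity. Let $\dot A\in\HH_A$ be
orthogonal to $\U\HH_\B$. We show that $\dot A=0$.

\emph{Step 1: $\U^*\dot A=0$.} By \eqref{star},
$\U Z_g=-d_A(v^\dagger gv)$. On the terminating components,
$g=O(|s-\lambda|^{1/2})$. So $|v^\dagger gv|=O(r^{-1/2})$ by \eqref{frame}, and
$\|(v^\dagger gv)\,d\rho_R\|$ is bounded. Integration by parts gives
$\ip{\U Z_g,\dot A}=0$. Since $\HH_A$ is invariant under the quaternions,
$\dot A$ is orthogonal to all of $\U\T$.

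\emph{Step 2: construction of $\varphi$.} By \eqref{psidecay},
$\varrho\,\alpha^\dagger\Psi(s)\in L^2$ for every $s$. Put
\[
\varphi(s)=-2G_s\,\alpha^\dagger\Psi(s),
\]
so that $\dot\Psi=\frac12D\varphi$ satisfies
$D^\dagger\dot\Psi=-\alpha^\dagger\Psi$. At regular points $\varphi$ decays
exponentially. At $\lambda$, both $\varphi/\varrho$ and $\nabla\varphi$ are in
$L^2$.

We check that $\varphi$ takes values in $\V$. Fix $y$, and regard $G=G(y,x)$ as
a function of $s$. By \eqref{K}, $4\pi^2G=K\circ f^{yx}$, where
$|K(\theta)|\le C\|\theta\|_\infty$. Hence $q(G)^{1/2}=O(r^{-1/2})$ and
$\|G\|_\infty=O(r^{-1})$ as $x\to\infty$. Both are $O(d^{-2})$ as $x\to y$. By
\eqref{leibniz} and \eqref{psidecay},
\[
q(\Psi_xG)^{1/2}\le q(\Psi_x)^{1/2}\|G\|_\infty+\|\Psi_x\|_\infty\,q(G)^{1/2}
=O(r^{-2}).
\]
This is square integrable at infinity, and $\dot A\in L^2$. So the integral
defining $\varphi(y)$ converges in $S\otimes E_y^*\otimes\V_y$, locally
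uniformly in $y$. By elliptic regularity $\varphi$ is a smooth section.

\emph{Step 3: $\RR=0$.} Since $\dot A\in\HH_A$,
\[
D_{\zeta'}^\dagger\alpha_\zeta+\alpha_{\zeta'}^\dagger D_\zeta
=\ip{\zeta',\zeta}\dot\Delta,\qquad\dot\Delta=-2\sum\alpha_a\nabla_a .
\]
By \eqref{star}, $\dot\Delta v=-2\D\alpha^\dagger\Psi$. By \eqref{beta},
$\Delta\dot v=2\D\alpha^\dagger\Psi+4\beta\dot\Psi$. Hence \eqref{comm} gives
\[
D_{\zeta'}^\dagger\RR_\zeta
=\ip{\zeta',\zeta}\big(\Delta\dot v+\dot\Delta v-4\beta\dot\Psi\big)
+2\D_\zeta\big(\alpha_{\zeta'}^\dagger\Psi+D_{\zeta'}^\dagger\dot\Psi\big)=0 .
\]
Each component of $\RR$ is in $L^2(M)$ by Step 2, so it is an $L^2$ harmonic
spinor. Thus $\RR_\zeta=-2Z_\zeta\Psi$ for some multiplication operator $Z$. By
Lemma~\ref{adjoint} and Step 1, $Z=0$.

\emph{Step 4: $\dot A=0$.} Put $m=L\varphi$. Using \eqref{comm} and
$2\beta^\dagger\D=[D,L]$, we find
\[
0=\D_{\zeta'}^\dagger\RR_\zeta=-D_\zeta\ip{\zeta',m}+\ip{\zeta',\zeta}Dm
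\]
for all $\zeta,\zeta'$. In a basis of $S$, these four equations say that $m$ is
parallel. At a regular point, the holonomy around a distant fibre has no fixed
vector. So $m=\sum\delta_\lambda m_\lambda$, where $m_\lambda$ is a parallel
section of $S\otimes\E_\lambda\otimes\F_\lambda$.

Let $E_0$ be the sum of the parallel line subbundles of $E$ that are isomorphic
to some $e_\lambda^*$. Then $m$ vanishes on $E_0^\perp$. Each $e_\lambda^*$ is
the Up transform of the solution with $\E=0$ and $W_\lambda=\mathbb C$. By
Theorem~\ref{unique} it has no harmonic spinors, so $\Psi$ vanishes on $E_0$.
Finally, $v^\dagger\RR=0$ reads
\[
\dot A_a=v^\dagger\nabla_a\dot v=-(\nabla_av)^\dagger\dot v=-\Psi^\dagger c_am .
\]
Thus $\dot A_a$ annihilates $E_0^\perp$ and takes values in $E_0^\perp$. Being
skew-Hermitian, it is zero.
\end{proof}

\appendix
\section{Quaternion Identities and Covariant Derivatives}\label{app}

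Our Clifford maps satisfy
$c_a^\dagger c_{a'}+c_{a'}^\dagger c_a=2\delta_{aa'}$. The $c_a/\sqrt2$ form an
orthonormal basis of $\Hom(S,S^-)$. Hence
\begin{equation}\label{fierz}
\sum_ac_aZc_a^\dagger=2\tr Z,\qquad
\sum_ac_a\zeta\otimes c_a^\dagger\chi=2\chi\otimes\zeta ,
\end{equation}
for $Z\in\End S$, $\zeta\in S$, and $\chi\in S^-$.

A variation of the small data changes $\D$ by $2\times2$ blocks. There is one
block $\dot\nabla_s-\sigma\cdot\dot t$ on the intervals, and one block with rows
$-\dot b_p^\dagger$ and $\dot b_p^{c\dagger}$ at each edge. Each block is a
fixed unitary matrix times a quaternion, and the flat hyperk\"ahler structure is
right multiplication by the quaternion units. The horizontal space at $x$ is a
quaternionic line. So $X\mapsto\nabla_X\D$ is quaternionic linear, as is
$X\mapsto c(X)$. Hence $\beta=(\nabla_X\D)c(X)^\dagger$ is independent of the
unit vector $X$. This is the first equation in \eqref{beta}.

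Horizontal vectors are orthogonal to the gauge orbit and its quaternionic
rotations, which span the image of $\D^{xx}$. The metric of $M$ is the quotient
metric, so $\beta^{xx}$ is an isometry on $S^-\otimes1$. The Nahm and edge
blocks have norms $V^{-1/2}$ and $(2|t-\nu_p|V)^{-1/2}$, which correspond to the
terms of $V$.

The two-form $[\nabla_a,\nabla_{a'}]\D$ is the commutator of $\D$ with the
curvature of the bundles $e_s$, so it is anti-self-dual. Contracting it with a
K\"ahler form gives $\sum(\nabla_a\beta)c_ae_j=0$. Thus $\Delta\D=0$.

Finally, let $X$ be the unit vertical vector. On $\F_s$, the commutator
$[\nabla_s,\nabla_X]$ is the scalar $\gamma=-\ii V^{-1/2}$, and $\nabla_s$
commutes with horizontal derivatives. So $\beta_Nc(X)=\gamma$ and
$\Gamma=\gamma c(X)$, which gives $\Gamma=-\beta_N^\dagger$. Also
$\ii c(dt_j)=\Gamma e_j$, where the $e_j=-c(X)^\dagger c(\sqrt V\,dt_j)$ are
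parallel imaginary quaternion units.

\end{document}
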